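\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sm}{\setminus}
\newcommand{\norm}{\|-\|}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Higher--order Alexander norms by counting dimensions]
{Higher--order Alexander norms by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Harvey showed that Harvey's lower bounds $\delta_n$ on the Thurston norm of a
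3--manifold are seminorms. We give a simpler proof of their theorem. The triangle inequality is
obtained by comparing the dimensions of the vector spaces which sit over the three sides of a large
lattice triangle.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a 3--manifold, by which we always mean a compact, connected and orientable one. For
$\phi\in H^1(M;\Z)$ the \emph{Thurston norm} $\|\phi\|_T$ is the least value of
\[ \sum_i\max\{0,-\chi(S_i)\} \]
over all properly embedded surfaces dual to $\phi$, where the $S_i$ are the components of the
surface. It is a seminorm by \cite{Th86}.

Building on \cite{Co04}, Harvey \cite{Ha05} used the solvable covers of $M$ to construct lower
bounds $\delta_0,\delta_1,\dots$ on the Thurston norm, the first of which corresponds to McMullen's
Alexander norm \cite{Mc02}. We normalize them as in \cite{FH07} and recall the definition in Section
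\ref{section:admissible}. Each value $\delta_n(\phi)$ is computed over a skew field which depends on
$\phi$, so it is not clear how the values on different classes are related. Friedl and Harvey proved
the following.

\begin{theorem}[\cite{FH07}]\label{thm:intro}
Let $M$ be a 3--manifold whose boundary is empty or toroidal. If $\delta_n$ is not identically
$-\infty$, then it is a seminorm on $H^1(M;\Z)$.
\end{theorem}

We give a new proof of this result and of the main theorem of \cite{FH07}, from which it follows
(cf. Theorem \ref{thm:main}).

The original proof has two parts. First, Newton polytopes and a diagonalization argument show that
the Dieudonn\'e determinant of a square matrix over a multivariable skew Laurent polynomial ring
defines a seminorm. Then the Reidemeister torsion of $M$ is represented by such a matrix. This uses
the theory of twisted Alexander polynomials in the commutative case, and otherwise a cell structure
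with prescribed cells, which for closed $M$ comes from a Heegaard splitting. Kielak
\cite[Theorem~3.14]{Ki20} later sharpened the first part to his single polytope theorem. Recently
Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite{JKS26} and Chen \cite{Ch26} passed from square
matrices to finitely generated torsion modules, the former by a projective dimension argument and the
latter by greatest common divisors of matrices. Both return to square matrices and apply Kielak's
theorem.

We treat torsion modules directly. The essential case is that of two variables $x$ and $y$, where
the triangle inequality says that the rank of a torsion module with respect to $xy^{-1}$ is at most
the sum of its ranks with respect to $x$ and to $y$. Take finitely many elements $v$ of the module and
place the vectors $vx^iy^j$ at the points of the triangle $i,j\geq 0$, $i+j\leq n$. As each $v$ is
killed by a polynomial, the vectors near the two legs span all the others, including those on the
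hypotenuse. Now count dimensions and let $n$ tend to infinity.

This is carried out in Section \ref{section:module}. It needs no determinants, polytopes or
presentation matrices, and so it can be applied to the first homology of $M$ as it stands. Since the
theorem of \cite{FH07} is phrased in terms of Reidemeister torsion, we translate the result into that
language in Sections \ref{section:torsion} and \ref{section:admissible}. There we use two earlier
results of Friedl \cite{Fr07}, both about a single cohomology class. No result of
\cite{FH07,Ki20,JKS26,Ch26} enters the proofs.

What is new here is the proof. The algebraic statement, Theorem \ref{thm:module}, can be found in
\cite[Section~3]{Ch26}, cf. also \cite{JKS26}, and the reduction to two variables occurs in
\cite{JKS26}. The idea of letting a neighborhood of some sides of a polygon determine the rest is
borrowed from the study of directional entropy by Milnor \cite{Mi88} and Boyle and Lind \cite{BL97},
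cf. also \cite{FK19}. Reading a rank as a growth rate is standard in the theory of algebraic entropy
\cite{SZ09}, and our reduction by leading terms is the one familiar from Gr\"obner bases.

\section{The norm of a torsion module}\label{section:module}

\subsection{Skew Laurent polynomial rings and ranks}\label{section:ranks}

Let $\K$ be a skew field. A \emph{multivariable skew Laurent polynomial ring of rank $m$ over $\K$}
is a ring $R=\bigoplus_{\alpha\in\Z^m}t^\alpha\K$ containing $\K$, where the $t^\alpha$ are units with
\[ t^0=1,\qquad t^\alpha\K=\K t^\alpha,\qquad t^\alpha t^\beta\in t^{\alpha+\beta}\K. \]
Thus monomials commute with each other and with scalars up to a change of coefficient. The ring $R$
is built from $\K$ by $m$ skew Laurent extensions, so it is a Noetherian domain and has an Ore
quotient field $\KK$ (cf. \cite[Chapters~1 and~2]{MR01}). All modules over these rings are right
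modules. An $R$--module is \emph{torsion} if each of its elements is killed by a non--zero element
of $R$.

A subgroup $L\subset\Z^m$ gives a subring $R_L:=\bigoplus_{\alpha\in L}t^\alpha\K$ of the same kind,
with quotient field $\K_L\subset\KK$. For an $R$--module $V$ we put
\[ \rk_L V:=\dim_{\K_L}(V\otimes_{R_L}\K_L). \]
This is the maximal number of $R_L$--independent elements of $V$. It is additive in short exact
sequences because Ore localization is exact.

We need two standard ways of changing the ring. Suppose first that $\Z^m/N$ is torsion--free.
Conjugation by $t^\alpha$ preserves $R_N$ and hence $\K_N$. Therefore
$R':=\sum_\alpha t^\alpha\K_N$ is a subring of $\KK$. Taking common denominators shows that $R'$ is
the localization of $R$ at $R_N\sm\{0\}$, and that it is a multivariable skew Laurent polynomial ring
over $\K_N$ with exponents in $\Z^m/N$. For $L\supset N$ these denominators are inverted in $\K_L$
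anyway, so
\begin{equation}\label{equ:localize}
 \rk_{L/N}(V\otimes_RR')=\rk_LV.
\end{equation}

Suppose next that $L'\subset L$ has finite index. Then
\begin{equation}\label{equ:index}
 \rk_{L'}V=[L:L']\,\rk_LV.
\end{equation}
Indeed, this is clear for free $R_L$--modules. By additivity $\rk_{L'}(R_L/fR_L)=0$ for $f\ne 0$, so
it also holds for $R_L$--torsion modules. Finally, a maximal $R_L$--independent family in $V$ spans a
free submodule with torsion quotient.

\subsection{Torsion modules and seminorms}

For a non--zero $\phi\in\Hom(\Z^m,\Z)$ let $\dv(\phi)$ be the positive generator of its image. Taking
$N=\Ker(\phi)$ above we obtain a one--variable skew Laurent polynomial ring
\[ \Lambda_\phi:=R'=\K_{\Ker(\phi)}[s^{\pm1}]\subset\KK, \]
where $s=t^\beta$ with $\phi(\beta)=\dv(\phi)$. Given an $R$--module $V$ we set $\|0\|_V:=0$ and
\[ \|\phi\|_V:=\dv(\phi)\,\rk_{\Ker(\phi)}V=\dv(\phi)\,\dim_{\K_{\Ker(\phi)}}(V\otimes_R\Lambda_\phi). \]

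\begin{theorem}\label{thm:module}
If $V$ is a finitely generated torsion $R$--module, then $\norm_V$ is a seminorm on
$\Hom(\Z^m,\Z)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:module}}

For non--zero $a\in\Z^m$ we abbreviate $r(a):=\rk_{\Z a}V$. The first lemma bounds the dimension
over one side of a triangle.

\begin{lemma}\label{lem:growth}
Let $x=t^a$ with $a\neq 0$, and let $U\subset V$ be a finite--dimensional $\K$--subspace. Then, as
$n\to\infty$,
\[ \dim_\K(U+Ux+\dots+Ux^n)\leq n\,r(a)+O(1). \]
\end{lemma}

\begin{proof}
Choose a basis of $U$, and let $u_1,\dots,u_\ell$ be a maximal $\K[x]$--independent subfamily of it.
Then $\ell\leq r(a)$. Every other basis vector $u$ satisfies a relation $up=\sum_ku_kp_k$ with
$p,p_k\in\K[x]$ and $p\ne0$. Let $e$ exceed the degrees of the polynomials in these finitely many
relations. Division with remainder gives $x^i=pq+q'$, where $q$ has degree at most $i$ and $q'$ has
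degree less than $e$. Thus
\[ ux^i=\sum_ku_kp_kq+uq'. \]
So the space in question lies in the span of $U,Ux,\dots,Ux^{e}$ and of the $\ell(n+e+1)$ vectors
$u_kx^i$ with $0\leq i\leq n+e$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:triangle}
Let $m=2$, let $V$ be a torsion $R$--module and let $a,b\in\Z^2$ be linearly independent. Then
$r(a-b)\leq r(a)+r(b)$.
\end{lemma}

\begin{proof}
Write $x=t^a$ and $y=t^b$, and let $v_1,\dots,v_h\in V$ be independent over $R_{\Z(a-b)}$. The
$h(n+1)$ vectors on the hypotenuse,
\begin{equation}\label{equ:hypotenuse}
 v_kx^iy^{n-i}\qquad(1\leq k\leq h,\ 0\leq i\leq n),
\end{equation}
are $\K$--independent, because right multiplication by $y^{-n}$ turns a non--trivial relation among
them into a non--trivial $R_{\Z(a-b)}$--relation among the $v_k$.

By \eqref{equ:index} the module $V$ is torsion over $R_{\Z a+\Z b}$. So $v_kf_k=0$ for some non--zero
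polynomial $f_k$ in $x$ and $y$, which we may take to have non--negative exponents. Let $c$ exceed all
exponents in $f_1,\dots,f_h$. Order the monomials $x^iy^j$ with $i,j\geq0$ first by $i+j$ and then by
$i$. Suppose that $i,j\geq c$, and let $x^py^q$ be the largest monomial of $f_k$. Then the equation
\[ v_kf_k\,x^{i-p}y^{j-q}=0 \]
expresses $v_kx^iy^j$ as a $\K$--linear combination of vectors $v_kx^{i'}y^{j'}$ with smaller
monomials. By induction, all the vectors \eqref{equ:hypotenuse} lie in the span of those $v_kx^iy^j$
with $i+j\leq n$ for which $i<c$ or $j<c$. This span is contained in
\[ (U+Ux+\dots+Ux^n)+(U+Uy+\dots+Uy^n), \]
where $U$ is spanned by the $v_kx^iy^j$ with $0\leq i,j<c$. Since $U$ does not depend on $n$, Lemma
\ref{lem:growth} gives
\[ h(n+1)\leq n\,r(a)+n\,r(b)+O(1). \]
Hence $h\leq r(a)+r(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
The values of $\norm_V$ are finite, since $V\otimes_R\Lambda_\phi$ is a quotient of a finite sum of
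finite--dimensional modules $\Lambda_\phi/f\Lambda_\phi$ with $f\neq 0$. By definition
$\|k\phi\|_V=|k|\,\|\phi\|_V$ for $k\in\Z$. It therefore suffices to prove
\[ \|\phi-\phi'\|_V\leq\|\phi\|_V+\|\phi'\|_V \]
for linearly independent $\phi$ and $\phi'$. Applying \eqref{equ:localize} with
$N=\Ker(\phi)\cap\Ker(\phi')$ we may assume that $m=2$. Then there are linearly independent
$a,b\in\Z^2$ with
\[ \phi(\alpha)=a_1\alpha_2-a_2\alpha_1,\qquad \phi'(\alpha)=b_1\alpha_2-b_2\alpha_1. \]
The index of $\Z a$ in $\Ker(\phi)$ is $\gcd(a_1,a_2)=\dv(\phi)$, so $\|\phi\|_V=r(a)$ by
\eqref{equ:index}. In the same way $\|\phi'\|_V=r(b)$ and $\|\phi-\phi'\|_V=r(a-b)$. Now apply Lemma
\ref{lem:triangle}.
\end{proof}

\section{Reidemeister torsion and the Thurston norm}\label{section:torsion}

\subsection{The degree of Reidemeister torsion}

From now on $M$ is a 3--manifold with empty or toroidal boundary and $\pi=\pi_1(M)$. Let $\F$ be a
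skew field and $\Lambda=\F[s^{\pm1}]$ a skew Laurent polynomial ring with quotient field $\F(s)$. The
degree of a non--zero element of $\Lambda$ is its highest exponent minus its lowest. This extends to a
homomorphism $\F(s)^\times\to\Z$, and through the Dieudonn\'e determinant to
$\deg:K_1(\F(s))\to\Z$.

Let $\rho:\pi\to\GL(\Lambda,d)$ be a representation. If $H_*(M;\F(s)^d)=0$, then the Reidemeister
torsion $\tau(M,\rho)\in K_1(\F(s))/\pm\rho(\pi)$ is defined and has a well--defined degree. Otherwise
one writes $\tau(M,\rho)=0$. For $\tau(M,\rho)\ne0$ we will use the following two results.

\begin{enumerate}
\item[(A)] (\cite[Theorem~1.1 and Corollary~3.6]{Fr07}) We have
\[ \deg\tau(M,\rho)=\sum_i(-1)^{i+1}\dim_\F H_i(M;\Lambda^d). \]
\item[(B)] (\cite[Theorem~1.2]{Fr07}) If $\theta:\pi\to\Z$ is an epimorphism and
$\rho(g)\in\GL(\F,d)\,s^{\theta(g)}$ for all $g\in\pi$, then
$\deg\tau(M,\rho)\leq d\,\|\theta\|_T$.
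\end{enumerate}

Statement (A) is the usual description of torsion over a principal ideal domain. Statement (B) is
needed only for the comparison with the Thurston norm, for which \cite{FH07} quotes it as well.

\subsection{The norm of a compatible representation}

Let $R$ and $\KK$ be as in Section \ref{section:ranks}, with $m\geq1$. For non--zero $f\in R$ and
$\phi\in\Hom(\Z^m,\R)$ let $\|\phi\|_f$ be the maximum of $\phi(\alpha)-\phi(\beta)$ over exponents
$\alpha,\beta$ occurring in $f$. If $\tau\in K_1(\KK)$ has Dieudonn\'e determinant $f_1f_2^{-1}$ with
$f_1,f_2\in R$, then \cite{FH07} defines
\[ \|\phi\|_\tau:=\max\{0,\|\phi\|_{f_1}-\|\phi\|_{f_2}\}. \]
This function is continuous and homogeneous, so it is determined by its values on non--zero integral
$\phi$. For such $\phi$ let $\deg_\phi$ be the degree which comes from viewing $\KK$ as the quotient
field of $\Lambda_\phi$. Collecting the terms of $f$ according to the value of $\phi$ gives
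$\|\phi\|_f=\dv(\phi)\deg_\phi f$. Hence
\begin{equation}\label{equ:degree}
 \|\phi\|_\tau=\dv(\phi)\max\{0,\deg_\phi\tau\}.
\end{equation}
In particular the choice of $f_1$ and $f_2$ plays no role.

Now fix an epimorphism $\psi:\pi\to\Z^m$. A representation $\rho:\pi\to\GL(R,d)$ is
\emph{$\psi$--compatible} if $\rho(g)\in\GL(\K,d)\,t^{\psi(g)}$ for all $g\in\pi$. We take its torsion
over $\KK$.

\begin{theorem}\label{thm:rep}
Let $\rho:\pi\to\GL(R,d)$ be $\psi$--compatible and assume that $\tau:=\tau(M,\rho)\ne0$. Then
$\norm_\tau$ is a seminorm on $\Hom(\Z^m,\R)$, and $\|\phi\|_\tau\leq d\,\|\phi\circ\psi\|_T$ for
all $\phi$.
\end{theorem}

This is \cite[Theorem~3.1]{FH07} without the two alternative hypotheses imposed there on $\rho$. The
factor $d$ is missing from that statement in the arXiv version. It is necessary, as passing from
$\rho$ to $\rho\oplus\rho$ doubles $\norm_\tau$.

\begin{proof}
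If $\phi:\Z^m\to\Z$ is onto, then $\rho$, viewed over $\Lambda_\phi$, satisfies the hypothesis of (B)
with $\theta=\phi\circ\psi$. So the inequality follows from \eqref{equ:degree}, homogeneity and
continuity.

For $m=1$ a non--negative homogeneous function is a seminorm, so let $m\geq2$. Let
$\phi:\Z^m\to\Z$ be non--zero and write $\Lambda=\Lambda_\phi$ and $L=\Ker(\phi)$. We claim that
\[ H_i(M;\Lambda^d)=0\quad\mbox{for }i\neq1. \]
Pick $g\in\pi$ with $0\ne\psi(g)\in L$. Then $\rho(g)$ has entries in $R_L$ and shifts all exponents
by $\psi(g)$, so it fixes no non--zero vector of $R_L^d$. Hence $\id-\rho(g)$ is invertible over
$\K_L\subset\Lambda$. It follows that $H_0(M;\Lambda^d)=0$, and that $\pi$ fixes no non--zero element of
$W=\Lambda^d$ or of $W=(\KK/\Lambda)^d$. For both modules Poincar\'e duality gives
\[ H_3(M;W)\cong H^0(M,\partial M;W)\subset W^\pi=0. \]
The claim now follows from the exact sequence
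\[ 0=H_3(M;(\KK/\Lambda)^d)\to H_2(M;\Lambda^d)\to H_2(M;\KK^d)=0. \]

Let $V=H_1(M;R^d)$, which is finitely generated as $R$ is Noetherian. Exactness of localization gives
$V\otimes_R\KK=H_1(M;\KK^d)=0$ and $V\otimes_R\Lambda=H_1(M;\Lambda^d)$. So $V$ is torsion, and by
\eqref{equ:degree}, (A) and the claim,
\[ \|\phi\|_\tau=\dv(\phi)\dim_{\K_L}H_1(M;\Lambda^d)=\|\phi\|_V. \]
By Theorem \ref{thm:module} the triangle inequality holds for integral classes. By homogeneity and
continuity it holds for all classes.
\end{proof}

\begin{remark}
Although we did not need it, the result on square matrices \cite[Theorem~2.2]{FH07} also follows.
Let $B$ be a $k\times k$--matrix over $R$ which is invertible over $\KK$. Row operations over
$\Lambda_\phi$ make $B$ triangular. Both $\deg_\phi B$ and the dimension of
$\Lambda_\phi^k/B\Lambda_\phi^k$ are then the sum of the degrees of the diagonal entries. So on
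integral classes $\norm_B$ agrees with $\norm_V$ for $V=R^k/BR^k$, and it is a seminorm.
\end{remark}

\section{Admissible pairs and Harvey's invariants}\label{section:admissible}

If $G$ is a locally indicable amenable group, then $\Z[G]$ is an Ore domain \cite{Hi40,Ta57}. We write
$\K(G)$ for its quotient field. The same applies to all subgroups of $G$.

\begin{definition}
An \emph{admissible pair} for $\pi$ consists of epimorphisms $\varphi:\pi\to G$ and
$\psi:\pi\to\Z^m$, where $G$ is locally indicable and amenable and $\psi$ factors through $\varphi$.
\end{definition}

Fix such a pair, and let $\tau(M,\varphi)$ be the torsion of $M$ over $\K(G)$. For an epimorphism
$\phi:\Z^m\to\Z$ let $G_\phi$ be the kernel of the composite $G\to\Z^m\to\Z$. Then $\K(G)$ is the
quotient field of a skew Laurent polynomial ring $\K(G_\phi)[s^{\pm1}]$, where $s\in G$ maps to
$1\in\Z$. If $\tau(M,\varphi)\ne0$, one uses the degree of this ring to define
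\[ \delta_G(\phi):=\max\{0,\deg\tau(M,\varphi)\}, \]
and one extends $\delta_G$ homogeneously to $\Hom(\Z^m,\Z)$. If $\tau(M,\varphi)=0$, one sets
$\delta_G:=-\infty$.

Let $G_\psi=\Ker\{G\to\Z^m\}$ and choose lifts $t^\alpha\in G$ of the $\alpha\in\Z^m$, with $t^0=1$.
Then
\[ R:=\bigoplus_{\alpha\in\Z^m}t^\alpha\,\K(G_\psi)\subset\K(G) \]
is a multivariable skew Laurent polynomial ring over $\K(G_\psi)$ with quotient field $\K(G)$. So
$\norm_{\tau(M,\varphi)}$ is defined when $\tau(M,\varphi)\neq 0$. We can now prove the main theorem
of Friedl and Harvey \cite[Theorem~4.2]{FH07}.

\begin{theorem}\label{thm:main}
Let $M$ be a 3--manifold whose boundary is empty or toroidal, and let $(\varphi,\psi)$ be an
admissible pair for $\pi_1(M)$ with $\tau(M,\varphi)\ne0$. Then $\delta_G$ agrees with
$\norm_{\tau(M,\varphi)}$ on $\Hom(\Z^m,\Z)$, it is a seminorm, and
$\delta_G(\phi)\leq\|\phi\circ\psi\|_T$ for all $\phi$.
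\end{theorem}

\begin{proof}
Let $\phi:\Z^m\to\Z$ be onto. Since $\Z[G_\phi]\subset R_{\Ker(\phi)}\subset\K(G_\phi)$, we have
$\Lambda_\phi=\K(G_\phi)[s^{\pm1}]$. So the first assertion follows from \eqref{equ:degree}. The other
two follow from Theorem \ref{thm:rep}, applied to the $\psi$--compatible representation
$\pi\to G\subset\GL(R,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The rational derived series of $\pi$ is given by $\pi_r^{(0)}=\pi$ and
$\pi_r^{(k+1)}=\Ker\{\pi_r^{(k)}\to H_1(\pi_r^{(k)};\Q)\}$. The group $G=\pi/\pi_r^{(n+1)}$ has a
finite normal series with torsion--free abelian quotients, so it is locally indicable and amenable. The
projections $\varphi:\pi\to G$ and $\psi:\pi\to\pi/\pi_r^{(1)}\cong\Z^{b_1(M)}$ form an admissible pair,
and $\psi$ identifies $\Hom(\Z^{b_1(M)},\Z)$ with $H^1(M;\Z)$. By definition $\delta_n=\delta_G$. The
hypothesis says that $\tau(M,\varphi)\ne0$, so Theorem \ref{thm:main} applies.
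\end{proof}

\begin{thebibliography}{JKS26}

\bibitem[BL97]{BL97} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. 349
(1997), 55--102.

\bibitem[Ch26]{Ch26} J. G. Chen, \emph{On a twisted Singer conjecture}, arXiv:2607.25615.

\bibitem[Co04]{Co04} T. Cochran, \emph{Noncommutative knot theory}, Algebr. Geom. Topol. 4 (2004),
347--398.

\bibitem[FK19]{FK19} J. Franks and B. Kra, \emph{Polygonal $\Z^2$--subshifts}, arXiv:1901.10432.

\bibitem[Fr07]{Fr07} S. Friedl, \emph{Reidemeister torsion, the Thurston norm and Harvey's
invariants}, Pacific J. Math. 230 (2007), 271--296. Numbering as in arXiv:math/0508648.

\bibitem[FH07]{FH07} S. Friedl and S. Harvey, \emph{Non--commutative multivariable Reidemeister
torsion and the Thurston norm}, Algebr. Geom. Topol. 7 (2007), 755--777. Numbering as in
arXiv:math/0608409.

\bibitem[Ha05]{Ha05} S. Harvey, \emph{Higher--order polynomial invariants of 3--manifolds giving lower
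bounds for the Thurston norm}, Topology 44 (2005), 895--945.

\bibitem[Hi40]{Hi40} G. Higman, \emph{The units of group--rings}, Proc. London Math. Soc. (2) 46
(1940), 231--248.

\bibitem[JKS26]{JKS26} A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta, \emph{Thurston norm,
polytopes and splitting complexity}, arXiv:2606.31774.

\bibitem[Ki20]{Ki20} D. Kielak, \emph{The Bieri--Neumann--Strebel invariants via Newton polytopes},
Invent. Math. 219 (2020), 1009--1068.

\bibitem[MR01]{MR01} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings},
Graduate Studies in Mathematics 30, Amer. Math. Soc. (2001).

\bibitem[Mc02]{Mc02} C. T. McMullen, \emph{The Alexander polynomial of a 3--manifold and the Thurston
norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 153--171.

\bibitem[Mi88]{Mi88} J. Milnor, \emph{On the entropy geometry of cellular automata}, Complex Systems 2
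(1988), 357--385.

\bibitem[SZ09]{SZ09} L. Salce and P. Zanardo, \emph{A general notion of algebraic entropy and the
rank--entropy}, Forum Math. 21 (2009), 579--599.

\bibitem[Ta57]{Ta57} D. Tamari, \emph{A refined classification of semi--groups leading to generalized
polynomial rings with a generalized degree concept}, Proc. ICM Amsterdam 1954, vol. 3 (1957),
439--440.

\bibitem[Th86]{Th86} W. P. Thurston, \emph{A norm for the homology of 3--manifolds}, Mem. Amer. Math.
Soc. 59 (1986), no. 339, 99--130.

\end{thebibliography}

\end{document}
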